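\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\Alph{equation}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ol}{\overline}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\mat}[1]{\mathsf{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Locally compact abelian groups of bounded exponent]{The representation type of locally compact abelian groups of bounded exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and let $\LL_n$ be the additive category of second countable locally compact abelian groups $G$ with $p^nG=0$, and continuous homomorphisms. Any second countable locally compact abelian group of bounded exponent is a finite direct sum of such groups for different primes. By Pr\"ufer's theorem the discrete objects of $\LL_n$ are direct sums of cyclic groups. Dually, the compact ones are products of cyclic groups.

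The problem of what replaces Pr\"ufer's theorem for the remaining objects belongs to the structure theory begun in the 1940s by Vilenkin (\cite{vil1}, \cite{vil2}) and Braconnier (\cite{bra}), see \cite{hhr} for a modern account of the area. Braconnier solved it for $n=1$, where every group is the sum of a compact and a discrete one (\cite{hr} 25.29). For $n=2$ one also needs a local product of copies of $\mathbb{Z}/p^2$, a well-known source of examples (\cite{hhr2}). That case follows easily from a theorem of Mackey (\cite{mac}) and we claim no novelty for it. For $n\geq3$, as far as we know, there has been no classification, and it has not been decided whether the number of groups is countable.

Two related problems have received more attention. One is the description of self-dual groups, which is known in the metrizable torsion-free case (\cite{raj}) and open in general, see \cite{psv}. Self-dual torsion groups have bounded exponent, so the second countable ones fall under our problem. The other is Birkhoff's problem (\cite{bir}) of classifying finite groups of exponent $p^n$ together with a subgroup. It has finitely many indecomposables exactly for $n\leq5$ (\cite{rw}) and it is wild for $n\geq7$ (\cite{rs}).

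In this paper we settle the classification problem in $\LL_n$ for all $p$ and $n$.

As in \cite{muro}, a solution to the \emph{decomposition problem} in an additive category is a presentation of its monoid of isomorphism classes. The generators and relations are called \emph{elementary objects} and \emph{elementary isomorphisms}, and the category has \emph{finite representation type} if there is a finite presentation. We call $\LL_n$ \emph{wild} if it contains the classification of countable modules over all countable $\mathbb{F}_p$-algebras, in the precise sense of Theorem \ref{wild} below.

\begin{thm}\label{type}
For every prime $p$ the representation type of $\LL_n$ is given by the following table.
\begin{center}
\begin{tabular}{|c|c|}
\hline
$n$ & type\\
\hline
$\leq3$ & finite\\
$\geq4$ & wild\\
\hline
\end{tabular}
\end{center}
\end{thm}

Thus wildness appears while Birkhoff's problem is still finite. Both halves of the theorem have sharper forms.

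\begin{thm}\label{count}
For $n\leq3$ the decomposition problem in $\LL_n$ has an explicit solution with the following numbers of elementary groups and isomorphisms.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$n$ & groups & isomorphisms\\
\hline
$1$ & $3$ & $4$\\
$2$ & $7$ & $10$\\
$3$ & $19$ & $30$\\
\hline
\end{tabular}
\end{center}
\end{thm}

\begin{thm}\label{wild}
Let $A$ be a countable $\mathbb{F}_p$-algebra. One can attach to each countable $A$-module $N$ a group $\Gamma(N)$ in $\LL_4$ in such a way that
\begin{enumerate}
\item $\Gamma(N)\simeq\Gamma(N')$ if and only if $N\simeq N'$,
\item $\Gamma(N\oplus N')\simeq\Gamma(N)\oplus\Gamma(N')$,
\item $\Gamma(N)\mapsto N$ extends to a full additive functor on the full subcategory of $\LL_4$ formed by these groups.
\end{enumerate}
In particular $A$ is a quotient of the endomorphism ring of a group in $\LL_4$.
\end{thm}

Recall Kaplansky's test problems (\cite{kap}). The first asks whether two groups, each a direct summand of the other, are isomorphic. The second asks whether $G\oplus G\simeq G'\oplus G'$ implies $G\simeq G'$. In the next table, ``local products'' asks whether every group is a local product of finite groups.

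\begin{cor}\label{tests}
The answers in $\LL_n$, and the numbers of isomorphism classes, are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & local products & first test & second test & groups & self-dual groups\\
\hline
$1,2$ & yes & yes & yes & $\aleph_0$ & $\aleph_0$\\
$3$ & no & no & yes & $\aleph_0$ & $\aleph_0$\\
$\geq4$ & no & no & no & $2^{\aleph_0}$ & $2^{\aleph_0}$\\
\hline
\end{tabular}
\end{center}
\end{cor}

The proofs rest on two constructions. The first turns a group of exponent $p^3$ with a compact open subgroup into a periodic complex of row-column-finite matrices, which can be decomposed by a theorem of Muro (\cite{muro}). The second is a Hausdorff version of the stable Hom functor of Auslander and Reiten (\cite{ar}). Starting from $\mathbb{Z}/p^4$ it can be iterated indefinitely, and we show that any compatible sequence of compact modules is carried by the iterates of a single group. A module over $A$ can then be encoded in the asymptotic behaviour of such a sequence.

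The paper is arranged as follows. Section \ref{pairs} introduces local products and the building blocks of exponent $p^3$. Section \ref{mats} contains the linear algebra that we need. In Section \ref{compl} we decompose groups of exponent $p^3$ with a fixed compact open subgroup. In Section \ref{three} we forget that subgroup, prove the classification theorem (Theorem \ref{class}) and list the self-dual groups. The last three sections treat exponent $p^4$. Section \ref{towers} contains the realization theorem for sequences of compact modules, Section \ref{mods} encodes $A$-modules in such sequences, and Section \ref{four} finishes the proofs of the results above.

\subsection{Notation and conventions}
We put $k=\mathbb{F}_p$, $Z_i=\mathbb{Z}/p^i$ and $\N=\{0,1,2,\dots\}$. Countable includes finite. Unless otherwise stated, groups are objects of some $\LL_n$ and homomorphisms are continuous. ``Of exponent $m$'' means annihilated by $m$, and $G[m]$ is the kernel of multiplication by $m$. A bar denotes closure, and $\gp{\cdots}$ is the subgroup generated algebraically. We freely use Pontryagin duality, the open mapping theorem, and the fact that the compact open subgroups of our groups form a basis of neighbourhoods of $0$, see \cite{hr}.

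\section{Pairs and local products}\label{pairs}

A \emph{pair} $(G,U)$ is a group with a compact open subgroup. A morphism $(G,U)\to(G',U')$ is a homomorphism sending $U$ into $U'$. The \emph{local product} of a countable family of pairs $(G_\alpha,U_\alpha)$ is the pair $(G,U)$ with $U=\prod U_\alpha$ and
$$G=U+\bigoplus G_\alpha\subset\prod G_\alpha,$$
where the compact group $U$ is declared open. The \emph{local power} of a pair is the local product of infinitely many copies of it.

For $j=1,2$ consider the compact groups
$$U_j'=\gp{x}\times\prod_{m\geq1}\gp{u_m}\;\supset\; U_j=\gp{px}\times\prod_{m\geq1}\gp{u_m},$$
where $x$ has order $p^j$ and $u_m$ has order $p^{3-j}$. Let $E_j$ be obtained from the open subgroup $U_j'$ by adjoining elements $y_m$ subject to
$$p^jy_m=u_m+p^{j-1}x\qquad(m\geq1).$$
Each element of $E_j$ is uniquely a finite sum $u+\sum a_my_m$ with $u\in U_j'$ and $0\leq a_m<p^j$, and $p^jy_m$ converges to $p^{j-1}x$. From this one reads off that $p^3E_j=0$ and
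\begin{equation}\label{E}
\begin{gathered}
E_1[p]=\gp{x}+pU_1',\qquad E_1[p^2]=\ol{pE_1}=U_1',\qquad \ol{p^2E_1}=pU_1',\\
E_2[p]=\ol{p^2E_2}=U_2,\qquad E_2[p^2]=U_2'+\gp{py_m}_{m},\qquad \ol{pE_2}=U_2+\gp{py_m}_{m}.
\end{gathered}
\end{equation}

The fourteen \emph{elementary pairs} are listed below, together with the names of the groups underlying their local powers $(i=1,2,3;\ j=1,2)$.
\begin{center}
\begin{tabular}{|l|c|}
\hline
pair & local power\\
\hline
$(Z_i,0)$ & $D_i$\\
$(Z_i,Z_i)$ & $C_i$\\
$\mathbf{l}_j=(Z_3,p^jZ_3)$ & $L_j$\\
$\mathbf{m}_1=(Z_3\oplus Z_1,\gp{(p,1)})$ & $M_1$\\
$\mathbf{m}_2=(Z_2,pZ_2)$ & $M_2$\\
$\mathbf{e}_j=(E_j,U_j)$ & $F_j$\\
$\mathbf{e}'_j=(E_j,U'_j)$ & $F'_j$\\
\hline
\end{tabular}
\end{center}

We call a pair $(G,U)$ of exponent $p^3$ \emph{minimal} if
\begin{gather}
p^2U=0,\qquad U[p]\subset\ol{pG},\qquad pU\subset\ol{p^2G},\label{minU}\\
p^2G\subset U,\qquad G[p]\subset pG+U,\qquad p\cdot G[p^2]\subset U.\label{minD}
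\end{gather}
The eight pairs $\mathbf{l}_j,\mathbf{m}_j,\mathbf{e}_j,\mathbf{e}_j'$ are minimal. This is immediate for the finite ones, and for the others it follows from (\ref{E}) and the equality $x=py_1-u_1$ in $E_1$. Local products of minimal pairs are minimal, since $\bigoplus U_\alpha[p^i]$ is dense in $U[p^i]$ and $G[p^i]=U[p^i]+\bigoplus G_\alpha[p^i]$.

\section{Precompact spaces and row-column-finite matrices}\label{mats}

A \emph{precompact space} is a topological vector space isomorphic to a countable subspace of $k^{\N}$. The \emph{sum} of countably many of them is the algebraic direct sum with the topology induced by the product. Let $\Omega$ be the sum of infinitely many copies of $k$, with basis $e_0,e_1,\dots$

A precompact space carries the weak topology of its continuous dual, which is countable. By Mackey's theorem (\cite{mac}) a non-degenerate pairing between spaces of countable dimension admits dual bases. Hence every infinite precompact space is isomorphic to $\Omega$. The continuous endomorphisms of $\Omega$ are the matrices with finitely many non-zero entries in each row and each column. So the category $\mathbf{P}$ of precompact spaces is equivalent to the category $\mathbf{M}_k(\bar T_1)$ of \cite{muro}.

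We regard $\mathbf{P}$ as a full subcategory of projective objects in the category of $\mathbf{P}$-modules, that is, of contravariant additive functors from $\mathbf{P}$ to abelian groups. A morphism of $\mathbf{P}$ is a monomorphism of modules exactly when it is injective. Let $\mat{A}$ be the shift $e_i\mapsto e_{i+1}$. The \emph{basic injections} are
$$0\to k,\qquad 1\colon k\to k,\qquad \mat{I}-\mat{A}\colon\Omega\to\Omega,\qquad \mat{I}-\mat{A}^t\colon\Omega\to\Omega.$$
The third has dense image of codimension one and is bijective on completions. The fourth is bijective and has a one-dimensional kernel on completions.

\begin{thm}[\cite{muro} 7.14 and 7.2]\label{muro}
Let $\varphi$ be a morphism in $\mathbf{P}$.
\begin{enumerate}
\item The image of $\varphi$ as a module map belongs to $\mathbf{P}$. Hence $\varphi$ is a split epimorphism followed by an injection.
\item The cokernel of $\varphi$ as a module map is isomorphic to the cokernel of a countable sum of basic injections.
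\end{enumerate}
\end{thm}

The six elementary modules of \cite{muro} are the cokernels of one copy, or of the sum of infinitely many copies, of $0\to k$, $\mat{I}-\mat{A}$ and $\mat{I}-\mat{A}^t$. We need the corresponding statement for the maps themselves.

\begin{lem}\label{inj}
Every injection $\varphi\colon X\to Y$ in $\mathbf{P}$ is isomorphic to a countable sum of basic injections. If $X$ is infinite then $\varphi\simeq\varphi\oplus1_\Omega$.
\end{lem}

\begin{proof}
If $X$ is finite then $\varphi$ splits and the claim is clear. Otherwise we may assume $X=Y=\Omega$. Since the matrix of $\varphi$ is row-column-finite, it has infinitely many columns with pairwise disjoint supports. Picking a non-zero entry in each of them gives $a,b\colon\Omega\to\Omega$ in $\mathbf{P}$ with $b\varphi a=1$. So $1_\Omega$ is a direct summand of $\varphi$, and $\varphi\simeq\varphi\oplus1_\Omega$ because $\Omega\simeq\Omega\oplus\Omega$.

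By (\ref{muro}) some sum $\psi\colon X'\to Y'$ of basic injections has the same cokernel as $\varphi$. Schanuel's argument gives $\varphi\oplus1_{Y'}\simeq\psi\oplus1_Y$. Adding $1_\Omega$ we obtain $\varphi\simeq\psi\oplus1_\Omega$.
\end{proof}

A \emph{complex} $\VV$ consists of two spaces $\VV_1,\VV_2$ and maps $d=d_j\colon\VV_j\to\VV_{3-j}$ with $d^2=0$. Any map defines a complex in two ways, by placing its target in degree $j=1$ or $2$ and taking the other differential to be zero.

\begin{cor}\label{cxdec}
Every complex in $\mathbf{P}$ is a countable sum of copies of the eight complexes defined by the basic injections.
\end{cor}

\begin{proof}
By (\ref{muro}) (1) we can write $\VV_j=\Ker d_j\oplus X_j$ in $\mathbf{P}$. Then $\VV$ is the sum of the two injections $X_j\to\Ker d_{3-j}$, and (\ref{inj}) applies.
\end{proof}

\section{Pairs of exponent $p^3$ and periodic complexes}\label{compl}

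In this section and the next one all groups have exponent $p^3$. Our aim here is the following result.

\begin{thm}\label{pairdec}
Every pair of exponent $p^3$ is a local product of elementary pairs.
\end{thm}

For a group $G$ we define a complex $H(G)$ by
$$H_j(G)=G[p^j]\,/\,\ol{p^{3-j}G}\qquad(j=1,2),$$
where $d_1$ is induced by the inclusion and $d_2$ by multiplication by $p$. We have $H(Z_3)=0$, while for $i=1,2$ the map $d_i$ of $H(Z_i)$ is an isomorphism $k\simeq k$. It follows that $\Ker d=\im d$ whenever $G$ is compact or discrete.

A pair $(G,U)$ has connecting maps
$$\partial\colon H_{3-j}(G/U)\longrightarrow H_j(U),\qquad[g+U]\mapsto[p^{3-j}g],$$
which commute with $d$. Their images
$$\VV_j(G,U)=\frac{U\cap p^{3-j}G}{p^{3-j}U}\subset H_j(U)$$
are countable, because $G/U$ is. With the topology induced by $H(U)$ they form a complex $\VV(G,U)$ in $\mathbf{P}$. The functor $\VV$ is additive and takes local products to sums. For finite pairs it is an analogue of the functors to modules over preprojective algebras studied in \cite{rz}.

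\begin{lem}\label{values}
The complexes of $\mathbf{m}_j$, $\mathbf{l}_j$, $\mathbf{e}_j$ and $\mathbf{e}_j'$ are defined by $0\to k$, $1_k$, $\mat{I}-\mat{A}$ and $\mat{I}-\mat{A}^t$ respectively, with target in degree $j$.
\end{lem}

\begin{proof}
The finite cases are immediate. In the other four cases $\VV$ is spanned by the following classes.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $\VV_{3-j}$ & $\VV_j$\\
\hline
$\mathbf{e}_1$ & $u_m-u_{m+1}$ & $pu_m$\\
$\mathbf{e}_1'$ & $u_m+x$ & $pu_m$\\
$\mathbf{e}_2$ & $u_m+px$ & $u_m,\ px$\\
$\mathbf{e}_2'$ & $u_m+px$ & $u_m$ modulo $px$\\
\hline
\end{tabular}
\end{center}
The map $d\colon\VV_{3-j}\to\VV_j$ is always injective with dense image, so the other differential vanishes. For $\mathbf{e}_j$ the image has codimension one and $d$ is bijective on completions. For $\mathbf{e}'_j$ the map is bijective, and its kernel on completions is spanned by $p^{j-1}x$. So the decomposition (\ref{inj}) consists of one copy of $\mat{I}-\mat{A}$, respectively $\mat{I}-\mat{A}^t$, and of identities. The identities are absorbed by the second part of (\ref{inj}).
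\end{proof}

\begin{lem}\label{full}
The functor $\VV$ is full.
\end{lem}

\begin{proof}
Let $\theta\colon\VV(G,U)\to\VV(G',U')$ be a continuous chain map. It extends to the closure $\ol{\VV}$ of its source in $H(U)$, with values in $H(U')$. Write $U'$ as a product of cyclic groups and consider a factor $Z_i$ with $i\leq2$. A chain map into $H(Z_i)$ is determined by its component in degree $3-i$, and $H_{3-i}(Z_i)=Z_i[p]$. The corresponding component of $\theta$ is a homomorphism to $Z_i$ from the closed subgroup $\ol{\VV}_{3-i}$ of $U/p^iU$. It extends to $U/p^iU$, since characters extend. Using zero maps for the factors $Z_3$ we obtain $f\colon U\to U'$ such that $H(f)$ extends $\theta$.

Now write $G/U=\bigoplus\gp{g_\alpha+U}$, where $g_\alpha+U$ has order $p^{i}$, $i=i(\alpha)$. Since $H(f)$ maps $\VV(G,U)$ into $\VV(G',U')$, there is $g'_\alpha\in G'$ with $f(p^ig_\alpha)=p^ig_\alpha'$. (For $i=3$ any element will do.) Sending $g_\alpha$ to $g'_\alpha$ extends $f$ to $G$.
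\end{proof}

\begin{lem}\label{split}
Let $P$ and $P_0$ be pairs with $\VV(P)\simeq\VV(P_0)$. If $P_0$ is minimal then $P\simeq P_0\oplus(D,0)\oplus(C,C)$ with $D$ discrete and $C$ compact. If $P$ is also minimal then $P\simeq P_0$.
\end{lem}

\begin{proof}
By (\ref{full}) there are $f\colon P_0\to P$ and $g\colon P\to P_0$ inducing inverse isomorphisms on $\VV$. Put $h=gf$ and $P_0=(G,U)$. We claim that $h$ is an automorphism.

On $H(U)$ the map $1-h$ kills $\ol{\VV(P_0)}$, which contains $\im d$ by (\ref{minU}). Hence the image of $1-h$ lies in $\Ker d=\im d$, and $(1-h)^2=0$.

On $H(G/U)$ the image of $1-h$ lies in $\Ker\partial$. In degree $j$ this kernel consists of the classes of elements of $G[p^j]$, so it is contained in $\im d$ by (\ref{minD}). Hence $(1-h)d=d(1-h)=0$, and again $(1-h)^2=0$.

Both $B=U$ and $B=G/U$ have exponent $p^2$, so $H_1(B)=B[p]$ and $H_2(B)=B/pB$. As $h$ is bijective on these, it is bijective on $B$. This proves the claim, and the last assertion follows by symmetry.

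In general we get $P\simeq P_0\oplus(G'',U'')$ with $\VV(G'',U'')=0$. Thus $U''$ is pure in $G''$. Since $G''/U''$ is a direct sum of cyclic groups, $U''$ has a complement, which is discrete.
\end{proof}

\begin{proof}[Proof of (\ref{pairdec})]
By (\ref{cxdec}) and (\ref{values}) any pair has the same complex as a local product of copies of $\mathbf{l}_j,\mathbf{m}_j,\mathbf{e}_j,\mathbf{e}_j'$. That local product is minimal. Apply (\ref{split}) and decompose $D$ and $C$ into cyclic groups.
\end{proof}

\section{Classification of groups of exponent $p^3$}\label{three}

This section is devoted to the next theorem and its consequences.

\begin{thm}[Classification in $\LL_3$]\label{class}
The monoid of isomorphism classes of $\LL_3$ is generated by the $19$ groups
$$Z_i,\ D_i,\ C_i\quad(i=1,2,3),\qquad L_j,\ M_j,\ E_j,\ F_j,\ F_j'\quad(j=1,2).$$
The following $30$ isomorphisms are defining relations:
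\begin{enumerate}
\item $X\oplus X\simeq X$ and $G\oplus X\simeq X$, where $(G,U)$ is one of the fourteen elementary pairs and $X$ is its local power,
\item $E_j\oplus L_j\simeq E_j$ $(j=1,2)$.
\end{enumerate}
\end{thm}

A chain of relations between two sums of exponent $p^n$ only involves groups of exponent $p^n$. Hence we obtain presentations for $\LL_1$ and $\LL_2$ by keeping $Z_1,D_1,C_1$, respectively these and $Z_2,D_2,C_2,M_2$, with the relations among them. So (\ref{class}) implies Theorem \ref{count}.

To separate the groups we use the complex $H(G)$ and its Hausdorff homology
$$h_j(G)=\Ker d_j\,/\,\ol{\im d_{3-j}}.$$
For a local product, $H_j$ is the local product of the groups $H_j(G_\alpha)$ with respect to the images of the $U_\alpha[p^j]$. Together with (\ref{E}) this gives the next computation.

\begin{lem}\label{H}
For $j=1,2$ the following hold.
\begin{enumerate}
\item $H$ vanishes on $Z_3$, $D_3$, $C_3$ and $L_j$.
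\item For $Z_j$, $D_j$ and $C_j$ the map $d_j$ is the identity of $k$, $D_1$ and $C_1$ respectively. For $M_j$ it is the dense inclusion $D_1\to C_1$.
\item For $E_j$, $F_j$ and $F_j'$ we have $H_{3-j}=0$, and $H_j$ is $k$, $D_1$ and $C_1$ respectively.
\end{enumerate}
In particular $h_1=h_2=0$ in cases $(1)$ and $(2)$.
\end{lem}

One further invariant is needed, which is not seen by $H$.

\begin{lem}\label{index}
Let $G=M_1\oplus Z_1^{a}\oplus Z_3^{c}\oplus G'$, where $G'$ is a finite sum of copies of $Z_2,D_2,C_2,M_2$. Then the integer $a-c$ only depends on the isomorphism class of $G$.
\end{lem}

\begin{proof}
Put $Q=\ol{p\cdot G[p^2]}$, $B=(pG+Q)/Q$ and $B'=G[p]/Q$, and let $Y$ be the closure of $B+B'$ in $G/Q$. This construction commutes with finite direct sums. The triple $(Y,B,B')$ is zero for $G'$, it is $(k,0,k)$ for $Z_1$, and it is $(k,k,0)$ for $Z_3$. For $M_1$ the group $Y$ is the local power of $(k^2,\gp{(1,1)})$, while $B=\bigoplus\gp{(1,0)}$ and $B'=\bigoplus\gp{(0,1)}$ are complements of the same compact open subgroup.

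Therefore, for $G$ as in the statement, $B$ and $B'$ are discrete cocompact subgroups of $Y$. The ratio of their covolumes with respect to any Haar measure is $p^{a-c}$.
\end{proof}

\begin{proof}[Proof of (\ref{class})]
Collecting equal factors in (\ref{pairdec}) shows that the $19$ groups generate. The isomorphisms (1) come from reindexing. By (\ref{values}) and (\ref{inj}), adding the local power of $\mathbf{l}_j$ to $\mathbf{e}_j$ does not change $\VV$, so (2) follows from (\ref{split}).

The relations bring any formal sum of generators to the form
\begin{equation}\label{normal}
G=\bigoplus_{X\in\Sigma}X\oplus E_1^{e_1}\oplus E_2^{e_2}\oplus Z_1^{z_1}\oplus Z_2^{z_2}\oplus Z_3^{z_3},
\end{equation}
where $\Sigma$ is a subset of the fourteen local powers which contains $L_j$ whenever $E_j$, $F_j$ or $F_j'$ occurs. We first show that $G$ determines $\Sigma$. Write $d_3$ for multiplication by $p^2$ on $G$. By (\ref{H}), the first conditions in (\ref{minU}) and (\ref{minD}), and (\ref{values}),
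\begin{itemize}
\item $C_i\in\Sigma$ if and only if $d_i$ maps some compact subgroup onto an infinite group,
\item $D_i\in\Sigma$ if and only if the closure of $\im d_i$ is not compact,
\item $M_j\in\Sigma$ if and only if $\im d_j$ is not closed,
\item $F_j\in\Sigma$ if and only if $h_j(G)$ is not compact,
\item $F_j'\in\Sigma$ if and only if $h_j(G)$ is not discrete,
\item $L_j\in\Sigma$ if and only if $d\colon\VV_{3-j}(G,U)\to\VV_j(G,U)$ has infinite rank.
\end{itemize}
The last condition does not depend on $U$, because for an open subgroup $U'\subset U$ the map $\VV(G,U')\to\VV(G,U)$ has finite kernel and cokernel.

It remains to see that $G$ determines the exponents in (\ref{normal}) up to changes allowed by the relations. Each line of the next table gives the value of an exponent provided $\Sigma$ contains none of the groups listed.
\begin{center}
\begin{tabular}{|c|l|}
\hline
$e_j=\dim h_j(G)$ & $F_j,F_j'$\\
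$z_j=\operatorname{rank}d_j$ $(j=1,2)$ & $C_j,D_j,M_j$\\
$z_3=\dim p^2G$ & $C_3,D_3,L_1,L_2,M_1$\\
\hline
\end{tabular}
\end{center}
If $\Sigma$ contains a listed group other than $M_1$, the relations reduce the corresponding exponent to zero. This leaves only $z_1$ and $z_3$ when $M_1\in\Sigma$. In that case $Z_1\oplus Z_3$ is absorbed. So if one of $Z_1,Z_3$ is absorbed by a member of $\Sigma$, then both exponents can be reduced to zero. Otherwise $\Sigma\subset\{M_1,D_2,C_2,M_2\}$ and $e_1=e_2=0$. Then only $z_1-z_3$ matters modulo the relations, and this integer is determined by (\ref{index}).
\end{proof}

\begin{cor}\label{locprod}
A group in $\LL_3$ is a local product of finite groups if and only if $h_1(G)=h_2(G)=0$.
\end{cor}

\begin{proof}
By (\ref{pairdec}) finite pairs are sums of finite elementary pairs. So both conditions say that $G$ is a sum of generators other than $E_j,F_j,F_j'$.
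\end{proof}

\begin{cor}\label{selfdual}
The group (\ref{normal}) is self-dual if and only if $\Sigma$ is stable under
$$C_i\leftrightarrow D_i,\qquad L_1\leftrightarrow L_2,\qquad F_1\leftrightarrow F_2',\qquad F_2\leftrightarrow F_1',$$
and $e_1=e_2$ in case $\Sigma$ contains none of $F_1,F_1',F_2,F_2'$.
\end{cor}

\begin{proof}
The dual of a local power is the local power of the dual pair $(\widehat G,U^\perp)$. The pairs $\mathbf{m}_j$ are self-dual and $\mathbf{l}_1$ is dual to $\mathbf{l}_2$. It suffices to show that $\mathbf{e}_1,\mathbf{e}_1'$ are dual to $\mathbf{e}_2',\mathbf{e}_2$ respectively.

The elements $x,y_m$ generate a dense subgroup $Z_j\oplus\bigoplus Z_3$ of $E_j$. Mark those of $E_2$ with a prime, let $[\,\cdot\,]$ be $1$ or $0$ according to the truth of a condition, and define a pairing with values in $\mathbb{Q}/\mathbb{Z}$ by
$$(y_m,y_l')=[m\leq l]/p^3,\quad(y_m,x')=1/p^2,\quad(x,x')=1/p,\quad(x,y_l')=0.$$
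Then $(u_m,y_l')=[m\leq l]/p^2$, $(y_m,u_l')=-[m>l]/p$, and $(u_m,u_l')=(u_m,x')=(x,u_l')=0$. So the pairing extends continuously to $E_1\times E_2$, with $U_1\perp U_2'$ and $U_1'\perp U_2$. The induced pairings on $U_1\times E_2/U_2'$, on $U_1'/U_1\times U_2'/U_2$ and on $E_1/U_1'\times U_2$ have triangular matrices with invertible diagonal entries, hence they are perfect.
\end{proof}

\section{Reduction functors and towers of compact modules}\label{towers}

A \emph{module} over a finite ring will now be a right module which is a second countable locally compact group, the ring acting by continuous maps. Every compact subset of a module lies in a compact open submodule. If $X$ is a finite module then $\Hom(X,G)$ is a closed subgroup of $G^X$.

Given finite modules $X\subset I$, let $\NN(G)\subset\Hom(X,G)$ be the closed subgroup generated by all composites of homomorphisms $X\to I\to G$, and put
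$$R(G)=\Hom(X,G)/\NN(G).$$
Then $R(X)$ is a quotient ring of $\End(X)$, and $R$ is an additive functor to $R(X)$-modules with $R(I)=0$.

A \emph{reduction sequence} consists of finite rings $\Lambda_j$ and finite $\Lambda_j$-modules $X_j\subset I_j$ $(j\geq0)$, with associated $\NN_j$ and $R_j$, such that $\Lambda_{j+1}=R_j(X_j)$. We fix one for this section. For a $\Lambda_0$-module $G$ we write $G_0=G$ and $G_{j+1}=R_j(G_j)$.

A \emph{tower} $K$ is a sequence of compact $\Lambda_j$-modules $K_j$ with surjective homomorphisms $R_j(K_j)\to K_{j+1}$. We denote by $\pi_j$ the resulting map $\Hom(X_j,K_j)\to K_{j+1}$. A morphism of towers is a sequence of homomorphisms compatible with the $\pi_j$, and it is determined by its term of degree $0$. A tower is \emph{bounded} if $K_j=0$ for large $j$. Countable products of towers are formed termwise.

A compact submodule $U\subset G$ defines a tower $U_\bullet$, where $U_0=U$ and $U_{j+1}$ is the image of $\Hom(X_j,U_j)$ in $G_{j+1}$. This tower is functorial in $(G,U)$. If $U$ is open then $U_j$ is open in $G_j$ for all $j$. The main result of this section says that all towers arise in this way, with control over the larger compact submodules.

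\begin{thm}\label{real}
For every tower $K$ there is a $\Lambda_0$-module $G(K)\supset K_0$ with the following properties.
\begin{enumerate}
\item The tower defined by the submodule $K_0$ is $K$.
\item Every compact subset of $G(K)$ lies in a compact open submodule $U\supset K_0$ such that $K\to U_\bullet$ is the inclusion of the first factor in a decomposition $U_\bullet=K\times Q$, where $Q$ is a countable product of bounded towers.
\item For any morphism $\theta\colon K\to K'$ the map $\theta_0$ extends to $G(K)\to G(K')$. If $\theta$ is an isomorphism the extension can be chosen to be an isomorphism.
\item $G(K\oplus K')\simeq G(K)\oplus G(K')$.
\end{enumerate}
\end{thm}

We call a submodule as in (2), with its decomposition, \emph{standard}. The module $G(K)$ will be a twisted local product, defined as follows.

Suppose given a tower $K$, countably many $\Lambda_0$-modules $J^m$ with compact open submodules $O^m$, and morphisms $\beta^m\colon O^m_\bullet\to K$. For $j\geq0$ and a finite set $F$ of indices put
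$$P_j(F)=K_j\times\prod_{m\in F}J^m_j\times\prod_{m\notin F}O^m_j.$$
For $F\subset F'$ we embed $P_j(F)$ as an open submodule of $P_j(F')$ by
$$(c,(x_m))\mapsto\Big(c-\sum_{m\in F'\setminus F}\beta^m_j(x_m),\,(x_m)\Big).$$
Let $P_j$ be the union. It contains $K_j$ and each $J^m_j$. If $m\notin F$, an element $x$ of the factor $O^m_j$ of $P_j(F)$ equals $x-\beta_j^m(x)$ in terms of these two inclusions. We call $P_0$ the \emph{twisted local product} of the data.

\begin{lem}\label{twist}
Assume that for every $j$ each $\kappa\in\Ker\pi_j$ either belongs to $\NN_j(K_j)$, or is the limit of maps $\beta^m_jo_m$ along a sequence of distinct indices $m$, where
$$o_m\in\Hom(X_j,O^m_j)\cap\NN_j(J_j^m).$$
Then the factorwise maps induce isomorphisms $R_j(P_j)\simeq P_{j+1}$.
\end{lem}

\begin{proof}
The factorwise surjections $\Hom(X_j,P_j(F))\to P_{j+1}(F)$ are compatible, because the $\beta^m$ are morphisms of towers. They define a continuous, hence open, surjection $\Hom(X_j,P_j)\to P_{j+1}$. Any map $I_j\to P_j$ lands in some $P_j(F)$, so the kernel contains $\NN_j(P_j)$.

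For the converse we first note that $\Ker\pi_j\subset\NN_j(P_j)$. Indeed, in the second case of the hypothesis $o_m-\beta_j^mo_m$ takes values in the $m$-th factor of $P_j(\emptyset)$. So it tends to zero, and $\kappa=\lim o_m$.

The kernel on $\Hom(X_j,P_j(F))$ is the product of $\Ker\pi_j$, the groups $\NN_j(J^m_j)$ for $m\in F$, and the groups $\Hom(X_j,O^m_j)\cap\NN_j(J^m_j)$ for $m\notin F$. An element $o$ of a factor of the last kind appears in $\Hom(X_j,P_j)$ as $o-\beta^m_jo$, and $\beta_j^mo\in\Ker\pi_j$. So every factor lies in $\NN_j(P_j)$. This subgroup is closed, hence it contains their product.
\end{proof}

In the situation of the lemma, let $K'\subset K$ be a subtower and let $U^m\subset J^m$ be compact open submodules, with $U^m=O^m$ for $m\notin F$. As the isomorphisms are factorwise, the following holds for the corresponding submodule of $P_0(F)\subset P_0$:
\begin{equation}\label{prod}
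\Big(K_0'\times\prod_mU^m\Big)_\bullet=K'\times\prod_mU^m_\bullet.
\end{equation}

For each $l\geq0$ we fix a tower $Y(l)$ with $Y(l)_l=X_l$, with $Y(l)_j=0$ for $j>l$, and with $Y(l)_j$ a finite power of $X_j$ for $j<l$. It exists by descending induction, since $R_j(X_j^r)=\Lambda_{j+1}^r$. For any tower $K$ the group $B_l(K)$ of morphisms $Y(l)\to K$ is compact and metrizable.

\begin{lem}\label{lift}
Every $\kappa\in\Ker\pi_l$ is the term of degree $l$ of some $\gamma\in B_l(K)$.
\end{lem}

\begin{proof}
The condition $\pi_l\kappa=0$ is the compatibility of $\gamma_l=\kappa$ with $\gamma_{l+1}=0$. Suppose that $\gamma_{j+1}$ is defined and $Y(l)_j=X_j^r$. Lift along $\pi_j$ the images in $K_{j+1}$ of the $r$ basis elements of $R_j(X_j^r)$. These lifts are the components of $\gamma_j$.
\end{proof}

\begin{lem}\label{gadget}
For each $l\geq0$ there is a $\Lambda_0$-module $J(l)$ with $J(l)_{l+1}=0$, a compact open submodule $O(l)$, and a split epimorphism of towers $q\colon O(l)_\bullet\to Y(l)$.
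\end{lem}

Once this is known for some $l$ we can \emph{attach level $l$} to any tower $K$. This means choosing a sequence $(\gamma^m)$ in $B_l(K)$ which has every point of that group as a cluster point, and including among the data one copy of $(J(l),O(l))$ for each $m$, with $\beta^m=\gamma^mq$. The hypothesis of (\ref{twist}) then holds for $j=l$. To see this, use (\ref{lift}) and let $o_m\colon X_l\to O(l)_l$ be given by the section of $q$. It belongs to $\NN_l(J(l)_l)$ because $J(l)_{l+1}=0$.

\begin{proof}[Proof of (\ref{gadget})]
We use induction on $l$. There is a tower of finite modules $K\supset Y(l)$ with $K_l=I_l$ and $K_j=0$ for $j>l$. Indeed, for $j<l$ we may take $K_j=Y(l)_j\oplus X_j^s$, with $s$ large enough for $R_j(X_j^s)$ to map onto $K_{j+1}$. Attach to $K$ all levels below $l$. Since $R_j(K_j)=0$ for $j\geq l$, Lemma \ref{twist} applies.

Put $J(l)=P_0$ and $O(l)=Y(l)_0\times\prod_mO^m$, which is open because $K_0$ is finite. All factors of $P_{l+1}$ vanish, and $Y(l)$ is a direct factor of $O(l)_\bullet$ by (\ref{prod}).
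\end{proof}

\begin{proof}[Proof of (\ref{real})]
Attach all levels to $K$ and let $G(K)=P_0$. Any compact subset lies in some $P_0(F)$, and the tower of any compact submodule of $J(l)$ is bounded. So (1) and (2) follow from (\ref{twist}) and (\ref{prod}).

For (3), let $\beta^m$ and $\beta'^{m'}$ be the data for $K$ and $K'$. By the clustering condition there is a level-preserving injection $m\mapsto m'$ such that the maps
$$\delta^m=\beta_0'^{m'}-\theta_0\beta_0^m\colon O^m\to K_0'$$
tend uniformly to zero. We construct it one index at a time, requiring $\delta^m$ to be smaller than $1/s$ at step $s$ for a fixed metric on $K'_0$. On $P_0(F)$ define
$$(c,(x_m))\mapsto\Big(\theta_0c+\sum_{m\notin F}\delta^m(x_m),\,(x_m)\Big)\in P'_0(\{m'\,;\,m\in F\}),$$
where $x_m$ is placed in the factor $m'$ and the unused coordinates are zero. The series converges uniformly since $K_0'$ is profinite. These maps are compatible with enlarging $F$, so they define an extension of $\theta_0$.

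If $\theta$ is an isomorphism, a back-and-forth choice makes $m\mapsto m'$ bijective, and then the extension is an isomorphism. In particular $G(K)$ does not depend, up to isomorphism, on the chosen sequences.

For (4) we may therefore choose the sequences for $K$ and $K'$ so that, for each $l$, the pairs $(\gamma^m,\gamma'^m)$ cluster at every point of $B_l(K)\times B_l(K')=B_l(K\oplus K')$. Now $G(K)\oplus G(K')$ is a twisted local product over $K\oplus K'$ with factors $J(l)\oplus J(l)$ and maps $(x,x')\mapsto(\gamma^mqx,\gamma'^mqx')$. The substitution $x'=x+x''$ preserves $O(l)\oplus O(l)$. It replaces each factor by two copies of $J(l)$, attached by $(\gamma^m,\gamma'^m)$ and $(0,\gamma'^m)$. These are admissible data for $G(K\oplus K')$.
\end{proof}

\section{Modules over a countable algebra as towers}\label{mods}

We now construct a reduction sequence with $\Lambda_0=\mathbb{Z}/p^4$ for which the next proposition holds. Let $A$ be a countable $k$-algebra. A \emph{compact $A$-module} is a compact metrizable $k$-vector space with a left action of $A$ by continuous maps.

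\begin{prop}\label{code}
There are towers $K(V)$, for all compact $A$-modules $V$, and an additive functor $\Psi$ from the full subcategory that they form to compact $A$-modules, such that $\Psi K(V)=V$ and
\begin{enumerate}
\item every homomorphism, respectively isomorphism, $V\to V'$ is the image of a morphism, respectively isomorphism, $K(V)\to K(V')$,
\item $K(V\oplus V')\simeq K(V)\oplus K(V')$,
\item $\Psi$ kills all morphisms which factor through a countable product of bounded towers.
\end{enumerate}
\end{prop}

\subsection{The reduction sequence}
From $\Lambda_2$ on, the sequence alternates between two finite $k$-algebras. Their modules are the diagrams of vector spaces of the shapes
$$
\begin{array}{ccccc}
&&b_1&&\\
&\nearrow&&\searrow&\\
a&&&&c\\
&\searrow&&\nearrow&\\
&&b_2&&
\end{array}
\qquad\qquad
\begin{array}{ccccc}
r_1&&&&t_1\\
&\searrow&&\nearrow&\\
&&s&&\\
&\nearrow&&\searrow&\\
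r_2&&&&t_2
\end{array}
$$
which we call \emph{squares} and \emph{crosses}. Squares are commutative, and in a cross the two composites $r_i\to s\to t_i$ vanish. A list of vertices in brackets denotes the diagram with $k$ at those vertices, identities between them, and zero elsewhere.

\emph{From squares to crosses.} Take
\begin{align*}
X&=[b_2]\oplus[b_1]\oplus[b_1b_2c]\oplus[b_1c]\oplus[b_2c],\\
I&=[ab_2]\oplus[ab_1]\oplus[ab_1b_2c]^3.
\end{align*}
Then $X\subset I$, and $\Hom(I,X)=0$ because $I$ is generated at $a$, where $X$ vanishes. The morphisms between the five summands of $X$ are spanned by the identities, the inclusions $[b_ic]\to[b_1b_2c]$, the projections $[b_1b_2c]\to[b_i]$, and the two composites $[b_ic]\to[b_i]$. So modules over $R(X)=\End(X)$ are crosses, with the summands corresponding to $r_1,r_2,s,t_1,t_2$ in this order.

\emph{From crosses to squares.} Take
\begin{align*}
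X&=[s]\oplus[st_2]\oplus[st_1]\oplus[st_1t_2],\\
I&=[r_1s]\oplus[r_1st_2]^2\oplus[r_2st_1]^2.
\end{align*}
Here $X\subset I$ because $[st_1t_2]$ embeds in $[st_2]\oplus[st_1]$, and $\Hom(I,X)=0$ because $I$ is generated at $r_1,r_2$. The morphisms between the summands of $X$ are spanned by the identities, the projections $[st_1t_2]\to[st_i]\to[s]$, and their common composite. So modules over $R(X)=\End(X)$ are squares, with the summands corresponding to $a,b_1,b_2,c$.

\emph{The first two steps.} Over $\Lambda_0=\mathbb{Z}/p^4$ take $X_0=Z_1\oplus Z_2\oplus Z_3\subset I_0=Z_4^3$. Then $R_0(G)$ is the diagram
$$T_1\rightleftarrows T_2\rightleftarrows T_3,\qquad T_i(G)=G[p^i]\,/\,\ol{p^{4-i}G},$$
with arrows to the right induced by inclusions and arrows to the left by multiplication by $p$. The ring $\Lambda_1=R_0(X_0)$ is generated by the three idempotents and the four arrows. Hence submodules and homomorphisms of $\Lambda_1$-modules are just subdiagrams and morphisms of diagrams.

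Regard a cross which vanishes at $r_1,r_2$ as a diagram of this shape, by placing $t_1,s,t_2$ at $T_1,T_2,T_3$ and using zero maps into $T_2$. The elements
$$(0,p,0),\quad(1,0,0),\quad(0,0,p),\quad(1,0,p)$$
of $T_2(X_0)=Z_1\oplus Z_2\oplus pZ_3/p^2Z_3$ generate submodules of $\Lambda_1$ isomorphic to $[s]$, $[st_2]$, $[st_1]$ and $[st_1t_2]$ respectively. Let $X_1\subset I_1=\Lambda_1^4$ be their direct sum.

A map $X_1\to\Lambda_1$ sends the middle component into $T_2(X_0)[p]$. This subgroup is spanned by the first three of the elements above, which come from $T_1$ or $T_3$, so it is killed by every map $\Lambda_1\to X_1$. Since $X_1$ is generated by its middle component, $\NN_1(X_1)=0$. Thus $\Lambda_2=\End(X_1)$, and its modules are squares as before.

This completes the definition of the sequence. Put
$$S=[b_1b_2c],\qquad S'=[st_2]\oplus[st_1].$$
For a compact vector space $W$, the diagrams $S\otimes W$ and $S'\otimes W$ are products of summands of the relevant $X_j$. Therefore, for all $i\geq1$,
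\begin{equation}\label{RS}
R_{2i-1}(S'\otimes W)=([b_1c]\oplus[b_2c])\otimes W,\qquad R_{2i}(S\otimes W)=[st_1t_2]\otimes W.
\end{equation}

\subsection{The towers}
Fix a sequence $(\alpha_i)_{i\geq1}$ in which each element of $A$ occurs infinitely often. Given $V$, put $W=V^{\N}$ and define $\varepsilon\colon V\to W$ and $\sigma,\tau_i\colon W\to W$ by
\begin{align*}
\varepsilon(v)&=(v,0,0,0,\dots),\\
\sigma(w_0,w_1,\dots)&=(w_0,0,w_1,0,w_2,0,\dots),\\
\tau_i(w_0,w_1,\dots)&=(\alpha_iw_0,w_0,0,w_1,0,w_2,\dots).
\end{align*}
Each $(\sigma,\tau_i)\colon W\oplus W\to W$ is an isomorphism. Moreover $\sigma\varepsilon=\varepsilon$ and $\bigcap_n\sigma^nW=\varepsilon V$. The vector $\sigma^{i-1}\tau_i\varepsilon(v)$ has $\alpha_iv$ in position $0$, $v$ in position $2^{i-1}$, and zeros elsewhere. Hence for $\alpha\in A$
\begin{equation}\label{limit}
\varepsilon(\alpha v)=\lim_{i\to\infty,\ \alpha_i=\alpha}\sigma^{i-1}\tau_i\varepsilon(v).
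\end{equation}

The tower $K=K(V)$ has terms
$$K_0=\widetilde W\oplus\widetilde W,\qquad K_{2i-1}=S'\otimes W,\qquad K_{2i}=S\otimes W\qquad(i\geq1),$$
where $\widetilde W$ is a product of copies of $Z_2$ with $\widetilde W/p\widetilde W=W$. Using (\ref{RS}), its structure maps are the following surjections.
\begin{itemize}
\item $R_0(K_0)\to K_1$ is the map whose middle component is reduction modulo $p$. It exists and is unique because $R_0(K_0)$ is a product of copies of $R_0(Z_2)$, the projective module generated at the middle vertex.
\item $R_{2i-1}(K_{2i-1})\to K_{2i}$ is induced by the inclusions of $[b_1c]$ and $[b_2c]$ in $S$.
\item $R_{2i}(K_{2i})\to K_{2i+1}$ is the unique map whose component at $s$ is
$(\sigma,\tau_i)^{-1}\colon W\to W\oplus W$.
\end{itemize}

\begin{proof}[Proof of (\ref{code})]
Let $\theta\colon K(V)\to K(V')$ be a morphism. We use the letters $\varepsilon,\sigma,\tau_i$ for both modules. We have $\theta_{2i}=1_S\otimes g_i$ for some $g_i\colon W\to W'$. There are no non-zero maps between $[st_1]$ and $[st_2]$, so $\theta_{2i-1}$ is diagonal, and compatibility with $\pi_{2i-1}$ says that $\theta_{2i-1}=1_{S'}\otimes g_i$. Compatibility with $\pi_{2i}$ then says that
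\begin{equation}\label{rec}
g_i\sigma=\sigma g_{i+1},\qquad g_i\tau_i=\tau_ig_{i+1}\qquad(i\geq1).
\end{equation}
Since $g_i\varepsilon=\sigma^ng_{i+n}\varepsilon$ for all $n$, the map $g_i\varepsilon$ takes values in $\varepsilon V'$. Consequently $g_i\varepsilon=\sigma g_{i+1}\varepsilon=g_{i+1}\varepsilon$. So there is a single $g\colon V\to V'$ with $g_i\varepsilon=\varepsilon g$ for all $i$. By (\ref{rec}),
$$g_1\sigma^{i-1}\tau_i\varepsilon=\sigma^{i-1}\tau_i\varepsilon g,$$
and passing to the limit as in (\ref{limit}) shows that $g$ is $A$-linear. We put $\Psi(\theta)=g$. This defines an additive functor.

Conversely, if $g$ is $A$-linear then the maps $g_i=g^{\N}$ satisfy (\ref{rec}). The map $g^\N$ lifts to $\tilde g\colon\widetilde W\to\widetilde W'$, since the duals of these groups are free $\mathbb{Z}/p^2$-modules. Taking $\theta_0=\tilde g\oplus\tilde g$ we get a morphism of towers, which is an isomorphism if $g$ is. This proves (1), and (2) is clear.

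If $\theta$ factors through a bounded tower then $g_i=0$ for large $i$. Since $(\sigma,\tau_i)$ is onto, (\ref{rec}) gives $g_1=0$ by descending induction. If $\theta$ factors through a countable product of bounded towers, then it is the pointwise limit of the morphisms obtained by keeping finitely many factors. So again $g_1=0$, which proves (3).
\end{proof}

\section{Groups of exponent $p^4$}\label{four}

We now combine the last two sections. For a compact $A$-module $V$ write $G(V)=G(K(V))$, an object of $\LL_4$.

\begin{thm}\label{functor}
The assignment $G(V)\mapsto V$ extends to a full additive functor $\Phi$.
\end{thm}

\begin{proof}
Let $U\subset G(V')$ be standard, with inclusion $\iota\colon K(V')\to U_\bullet$ and projection $\rho\colon U_\bullet\to K(V')$. For any morphisms $\xi\colon K(V)\to U_\bullet$ and $\eta\colon U_\bullet\to K(V'')$, the difference $\eta\xi-\eta\iota\rho\xi$ factors through a product of bounded towers. By (\ref{code}) (3),
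\begin{equation}\label{mult}
\Psi(\eta\xi)=\Psi(\eta\iota)\Psi(\rho\xi).
\end{equation}

Given $f\colon G(V)\to G(V')$, choose a standard $U$ containing the compact set $f(K(V)_0)$. By (\ref{real}) (1), $f$ induces a morphism $\xi\colon K(V)\to U_\bullet$, and we put $\Phi(f)=\Psi(\rho\xi)$.

If $U\subset U'$ are both standard, apply (\ref{mult}) with $\eta$ the restriction to $U_\bullet$ of the projection of $U'_\bullet$. Then $\eta\iota=1$, so $U$ and $U'$ give the same value. Any two standard submodules lie in a third one, hence $\Phi(f)$ is well defined. It is additive in $f$, and $\Phi(1)=1$.

Given also $f'\colon G(V')\to G(V'')$, choose a standard $U''\supset f'(U)$ and let $\eta$ be the composite $U_\bullet\to U''_\bullet\to K(V'')$. Then (\ref{mult}) reads $\Phi(f'f)=\Phi(f')\Phi(f)$.

Finally, if $f$ extends $\theta_0$ for a morphism of towers $\theta$, then $\Phi(f)=\Psi(\theta)$. So $\Phi$ is full by (\ref{code}) (1) and (\ref{real}) (3).
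\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
If $G(V)\simeq G(V')$ then $V\simeq V'$ by (\ref{functor}). The converse follows from (\ref{code}) (1) and (\ref{real}) (3). By (\ref{code}) (2) and (\ref{real}) we also have $G(V\oplus V')\simeq G(V)\oplus G(V')$. Pontryagin duality exchanges countable right $A$-modules with compact $A$-modules, and it preserves $\LL_4$. We take $\Gamma(N)$ to be the dual of $G(\widehat N)$.
\end{proof}

Theorem \ref{type} follows from Theorems \ref{count} and \ref{wild}, since $\LL_4$ is a full subcategory of $\LL_n$ for $n\geq4$. To count self-dual groups we need one more observation. Let $A=k[x_1,x_2,\dots]$ and let $V_\chi$ run over its $2^{\aleph_0}$ one-dimensional modules.

\begin{lem}\label{few}
A group $G$ in $\LL_4$ has $G(V_\chi)$ as a direct summand for only countably many $\chi$.
\end{lem}

\begin{proof}
The terms $K_0,K_1,K_2$ and the maps $\pi_0,\pi_1$ of $K(V_\chi)$ do not depend on $\chi$. Suppose that for uncountably many $\chi$ there is $f_\chi\colon G(V_\chi)\to G$ with a retraction $r_\chi$. As $G$ has countably many compact open subgroups, we may assume that one of them, $U$, contains all $f_\chi(K_0)$. The space $\Hom(K_0,U)$ is separable and metrizable under uniform convergence. So some $f_\chi|_{K_0}$ is the limit of a sequence $f_{\chi_m}|_{K_0}$ with $\chi_m\neq\chi$.

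Compute all the $\Phi(r_\chi f_{\chi_m})$ with one standard submodule containing $r_\chi(U)$. The resulting morphisms $K(V_{\chi_m})\to K(V_\chi)$ converge pointwise to the identity in degree $0$, hence also in degrees $1$ and $2$. Thus $\Phi(r_\chi f_{\chi_m})\neq0$ for large $m$. This is impossible, since there is no non-zero homomorphism $V_{\chi_m}\to V_\chi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tests}]
The column on local products follows from (\ref{class}) and (\ref{locprod}), with $E_1$ as a counterexample for $n\geq3$.

For $n\leq3$, the proof of (\ref{class}) shows that a group is determined by the set $\Sigma$ and finitely many integers. Under direct sums the sets are united, and for groups with the same $\Sigma$ the integers are added. So there are $\aleph_0$ groups, among them the self-dual groups $Z_1^m$, and the second test problem has a positive answer. For $n\leq2$ the integers are non-negative multiplicities, which cannot decrease on adding a summand that leaves $\Sigma$ unchanged. Hence the first problem has a positive answer too. For $n\geq3$, the groups $M_1$ and $M_1\oplus Z_1$ are summands of each other, and they are not isomorphic by (\ref{index}).

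Let $n\geq4$. For the second test problem we use Corner's method of realizing a suitable ring (\cite{cor}). By \cite{lea} there is a countable $k$-algebra $A$ with $A\simeq A^3$ and $A\not\simeq A^2$ as right modules. Then $G=\Gamma(A)$ and $G'=\Gamma(A^2)$ satisfy $G\oplus G\simeq G'\oplus G'$ and $G\not\simeq G'$.

Finally, by (\ref{few}) the self-dual groups $G(V_\chi)\oplus\widehat{G(V_\chi)}$ fall into $2^{\aleph_0}$ isomorphism classes. There are no more than $2^{\aleph_0}$ groups in $\LL_n$, since each is the completion of a countable group with respect to a sequence of subgroups.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ar} M. Auslander and I. Reiten, \emph{Stable equivalence of dualizing $R$-varieties}, Adv. Math. \textbf{12} (1974), 306--366.

\bibitem{bir} G. Birkhoff, \emph{Subgroups of abelian groups}, Proc. London Math. Soc. (2) \textbf{38} (1934), 385--401.

\bibitem{bra} J. Braconnier, \emph{Sur les groupes topologiques localement compacts}, J. Math. Pures Appl. (9) \textbf{27} (1948), 1--85.

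\bibitem{cor} A. L. S. Corner, \emph{On a conjecture of Pierce concerning direct decompositions of Abelian groups}, Proc. Colloq. Abelian Groups (Tihany, 1963), Akad\'emiai Kiad\'o, 1964, 43--48.

\bibitem{hhr} W. Herfort, K. H. Hofmann and F. G. Russo, \emph{Periodic locally compact groups}, De Gruyter Studies in Mathematics 71, De Gruyter, 2019.

\bibitem{hhr2} W. Herfort, K. H. Hofmann and F. G. Russo, \emph{When is the sum of two closed subgroups closed in a locally compact abelian group?}, arXiv:1908.08420.

\bibitem{hr} E. Hewitt and K. A. Ross, \emph{Abstract harmonic analysis I}, Springer, 1963.

\bibitem{kap} I. Kaplansky, \emph{Infinite abelian groups}, University of Michigan Press, 1954.

\bibitem{lea} W. G. Leavitt, \emph{The module type of a ring}, Trans. Amer. Math. Soc. \textbf{103} (1962), 113--130.

\bibitem{mac} G. W. Mackey, \emph{On infinite-dimensional linear spaces}, Trans. Amer. Math. Soc. \textbf{57} (1945), 155--207.

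\bibitem{muro} F. Muro, \emph{Representation theory of some infinite-dimensional algebras arising in continuously controlled algebra and topology}, $K$-Theory \textbf{33} (2004), 23--65. Numbering as in the arXiv version of October 2003.

\bibitem{psv} A. Prasad, I. Shapiro and M. K. Vemuri, \emph{Locally compact abelian groups with symplectic self-duality}, Adv. Math. \textbf{225} (2010), 2429--2454.

\bibitem{raj} M. Rajagopalan and T. Soundararajan, \emph{Structure of self-dual torsion-free metric LCA groups}, Fund. Math. \textbf{65} (1969), 309--316.

\bibitem{rw} F. Richman and E. A. Walker, \emph{Subgroups of $p^5$-bounded groups}, Abelian groups and modules (Dublin, 1998), Birkh\"auser, 1999, 55--73.

\bibitem{rs} C. M. Ringel and M. Schmidmeier, \emph{Submodule categories of wild representation type}, J. Pure Appl. Algebra \textbf{205} (2006), 412--422.

\bibitem{rz} C. M. Ringel and P. Zhang, \emph{From submodule categories to preprojective algebras}, Math. Z. \textbf{278} (2014), 55--73.

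\bibitem{vil1} N. Ya. Vilenkin, \emph{On direct decompositions of topological groups}, Mat. Sb. (N.S.) \textbf{19(61)} (1946), 85--154; part II, ibid., 311--340.

\bibitem{vil2} N. Ya. Vilenkin, \emph{On the classification of zero-dimensional locally compact abelian groups with an everywhere dense set of elements of finite order}, Mat. Sb. (N.S.) \textbf{34(76)} (1954), 55--80.

\end{thebibliography}

\end{document}
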